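# Mutation classes of torsion pairs in acyclic cluster categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gratz described a single mutation of a torsion pair in the cluster category of type $D_n$ as a rotation of cells. We give a root-theoretic version of this description for every acyclic quiver, and use it to decide which torsion pairs are connected by sequences of mutations. In Dynkin type, the mutation classes are the Weyl group orbits of two-coloured parabolic root subsystems, and each class is counted by a product formula. The same classification holds for the parabolic torsion pairs of any acyclic quiver. We also determine all mutation classes in Euclidean type, and characterise the quivers with finitely many classes.

## 1. Introduction

### Previous results

Zhou and Zhu [ZZ1] introduced mutation, and mutation equivalence, of torsion pairs in triangulated categories. For cluster categories, the best results known to me are these.

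* **One mutation** is a rotation of cells in type $A$ [ZZ1], in type $D$ (the main theorem of Gratz [G]), and for unpunctured surfaces [ZZZ]. See [HZZ] for related work on rigid objects and punctured surfaces. These models do not cover types $E$ and $\widetilde E$, or wild acyclic quivers.
* **The torsion pairs themselves** are classified by Ptolemy diagrams in types $A$ and $D$ [HJR], and in general by their cores and decompositions of the reduced category [ZZ2].
* **Mutation classes.** The number of summands of the core is an invariant [ZZ1, ZZ2], and the cluster tilting objects form one class [BMRRT]. I know of no earlier determination of all the classes, even in type $D$.

### Notation

Let $Q$ be a finite acyclic quiver with $n$ vertices, and $H$ its path algebra over an algebraically closed field. Let $\mathcal C$ be the cluster category, with shift $\Sigma$ and canonical cluster tilting object $T=\bigoplus T_i$. Put $F=\operatorname{Hom}(T,-)\colon\mathcal C\to\operatorname{mod}H$ and $P_i=FT_i$. Rigid objects are taken to be basic, and $|D|$ is the number of indecomposable summands of $D$.

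The space $V=\mathbb R^{Q_0}$ has simple roots $\alpha_i$, Euler form $\langle\ ,\ \rangle$, symmetrised form $(\ ,\ )$ and Weyl group $W$. The Coxeter element $c$ satisfies $\langle u,v\rangle=-\langle v,cu\rangle$. For $L\subseteq Q_0$, let $\Delta_L=\{\alpha_i:i\in L\}$, let $V_L$ be its span, and let $W_L$ be the corresponding standard parabolic subgroup. Put $T^L=\bigoplus_{i\notin L}T_i$.

Define the *class* $[x]\in V$ additively, by $[\Sigma T_i]=-\underline{\dim}P_i$ and $[x]=\underline{\dim}Fx$ for all other indecomposables. This is the index of $x$. For an object or subcategory $S$, put
$$V(S)=\{v\in V:\langle[x],v\rangle=0\text{ for all }x\in\operatorname{add}S\}.$$

A **pair** $p=(\mathcal X,\mathcal Y)$ means that $(\mathcal X,\Sigma\mathcal Y)$ is a torsion pair. Its **core** is the rigid object $I$ with $\operatorname{add}I=\mathcal X\cap\mathcal Y$.

For rigid $D$, put $\mathcal Z_D=\{x:\operatorname{Ext}^1(D,x)=0\}$. For indecomposable $x\in\mathcal Z_D\setminus\operatorname{add}D$, define $\Sigma_Dx$ as the cone of the minimal left $\operatorname{add}D$-approximation of $x$. Let $\Sigma_D$ fix the summands of $D$. Thus $\Sigma_D$ is the operation $\mu_D^-$ of [G]. The **mutations** of $p$ are the pairs $\Sigma_D^{\pm1}p$, where $D$ is any summand of $I$, possibly zero. They generate **mutation equivalence**. The same definition applies to rigid objects.

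Put
$$\mathcal W(D)=\{M\in\operatorname{mod}H:\operatorname{Hom}(FD,M)=0,\ \underline{\dim}M\in V(D)\}.$$
By Lemma 1 below, this is the module category of an acyclic quiver $Q_D$. The dimension vectors $\beta_1,\dots,\beta_m$ of its simple objects are real roots and form a basis of $V(D)$. Order them so that $\langle\beta_j,\beta_i\rangle=0$ for $j>i$. We define:

* $c_D=s_{\beta_1}\cdots s_{\beta_m}\in W$;
* the vectors $\rho_i\in V(D)$ with $\langle\rho_i,\beta_j\rangle=\delta_{ij}$;
* the projection $\pi_D\colon V\to V(D)$ along the span of the classes of the summands of $D$;
* the **cells** of $D$: each connected component of $Q_D$ gives one cell, the span of its roots $\beta_j$.

### Results

**Theorem A (the model).** Let $Q$ be any acyclic quiver.

1. Let $D$ be rigid and $x\in\mathcal Z_D\setminus\operatorname{add}D$ indecomposable. Then $\pi_D[x]$ lies in exactly one cell of $D$. The map $x\mapsto\pi_D[x]$ is injective on rigid $x$, and
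$$\pi_D[\Sigma_Dx]=\begin{cases}-\pi_D[x]&\text{if }\pi_D[x]\in\{\rho_1,\dots,\rho_m\},\\ c_D\,\pi_D[x]&\text{otherwise.}\end{cases}$$
2. Pairs with core $I$ correspond to colourings of the cells of $I$ by $+$ and $-$. An indecomposable $x\in\mathcal Z_I\setminus\operatorname{add}I$ belongs to $\mathcal X$ or to $\mathcal Y$ according as the cell of $\pi_I[x]$ has colour $+$ or $-$.
3. Let $p$ have core $I$, and let $D$ be a summand of $I$. Let $E$ be the sum of $D$ and those summands of $I/D$ that fall under the first case of (1). Then $c_E\in W$ maps the coloured cells of $p$ bijectively to the coloured cells of $\Sigma_Dp$.

In Dynkin type all indecomposables are rigid, and the $\beta_j$ are the simple roots of the root subsystem in $V(D)$. So (1) describes all $D$-mutation pairs in terms of roots, as [G] does with polygons in type $D$. Parts (1) and (2) are close to known reduction theorems [IY, J, IgT, ZZ2]. The main new results are part (3) and the next three theorems.

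Let $U^\pm$ be the sum of the cells of colour $\pm$, and call $U(p)=(U^+,U^-)$ the **type** of $p$. Call $p$ **parabolic** if $V(I)=wV_L$ for some $w\in W$ and $L\subseteq Q_0$.

**Theorem B (mutation classes).** Let $Q$ be any acyclic quiver.

1. The $W$-orbit of $U(p)$ is invariant under mutation.
2. Two parabolic pairs are mutation equivalent if and only if their types are $W$-conjugate. The orbits that occur are exactly those of $(V_J,V_K)$, where $J,K\subseteq Q_0$ are disjoint and joined by no arrow.
3. If $\mathcal X$ and $\mathcal Y$ have finitely many indecomposables, then $p$ is parabolic. In particular, (2) gives all mutation classes in Dynkin type.
4. An arbitrary pair with core $I$ is mutation equivalent to a pair whose core has $T^L$ as a summand if and only if $V(I)\subseteq wV_L$ for some $w\in W$.

A *coloured partition* is an integer partition in which each part $\ge2$ carries a sign. Define $b(j)$ by $\sum b(j)z^j=\prod_{i\ge1}(1-z^i)^{-2}$. There are $b(j)-b(j-1)$ coloured partitions of $j$.

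Suppose $Q$ is Euclidean, with null root $\delta$. Let $\mathcal T_1,\dots,\mathcal T_e$ be the tubes of ranks $r_t>1$, and let $V_t$ be the span of the dimension vectors in $\mathcal T_t$. Call $p$ **regular** if $\delta\in V(I)$. In that case, let $\varepsilon(p)$ be the colour of the cell containing $\delta$. Let $\lambda_t(p)$ be the coloured partition defined as follows:

* its number of parts is the number of summands of $I$ in $\mathcal T_t$;
* each $d$-dimensional cell contained in $V_t$ gives a part $d+1$ of the same colour;
* the remaining parts equal $1$.

Section 5 shows that these data are well defined.

**Theorem C (Euclidean type).** Every non-regular pair is parabolic, and so is covered by Theorem B. The map $p\mapsto(\varepsilon,\lambda_1,\dots,\lambda_e)$ is a bijection from the mutation classes of regular pairs to the tuples consisting of a sign and coloured partitions of sizes $|\lambda_t|<r_t$. Hence there are $2\prod_tb(r_t-1)$ regular classes.

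**Theorem D (counting).** Let $Q$ be connected.

1. There are finitely many mutation classes if and only if $Q$ is Dynkin, is Euclidean, or has two vertices.
2. Let $Q$ be Dynkin with Coxeter number $h$, and let $p$ have core $I$. Let $W(I)$ be generated by the reflections in the roots of $V(I)$, and let $N_p$ be the stabiliser of $U(p)$ in $W$. Let $\prod_{i=1}^{|I|}(z-a_i)$ be the characteristic polynomial of the reflection arrangement restricted to the fixed space of $W(I)$. Then the mutation class of $p$ has size
$$\frac{\prod_{i=1}^{|I|}(h+1+a_i)}{[N_p:W(I)]}.$$
3. In type $A_n$ there are $b(n+1)-b(n)$ classes. In type $D_n$ there are
$$b(n)-b(n-1)+3b(n-2)-b(n-3)+b(n/2)+b(n/2-1),$$
where the last two terms are omitted for odd $n$. For $n=4,5,6,7$ this gives $30,41,94,133$.

The non-parabolic classes of wild quivers are not classified here.

Theorem B was suggested by Ripoll's theorem [Rp] that, in a finite well-generated reflection group, the Hurwitz orbit of a primitive factorisation of a Coxeter element is determined by the conjugacy class of its long factor. The count of cores in Theorem D(2) is the face formula of Douvropoulos and Josuat-Vergès [DJ], which we rederive in our conventions by their method.

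## 2. Quoted results

We use only that $\mathcal C$ is a Hom-finite, Krull–Schmidt, 2-Calabi–Yau triangulated category with a cluster tilting object $T$ whose endomorphism algebra $H$ is hereditary. We work in this generality, because it is preserved by reduction.

**(F1)** [KR] The functor $F$ induces an equivalence $\mathcal C/[\Sigma T]\simeq\operatorname{mod}H$. For indecomposable $x\notin\operatorname{add}\Sigma T$ we have $F\Sigma x=\tau Fx$, and $F\Sigma^2T_i$ is the injective module $\nu P_i$. Hence $[\Sigma x]=c[x]$ for indecomposable $x\notin\operatorname{add}T$.

**(F2)** [AIR, DK] Write a rigid object as $I'\oplus\Sigma T'$, with $T'\in\operatorname{add}T$ maximal. Sending it to $(FI',FT')$ gives a bijection onto the basic pairs $(N,P)$ with $N$ rigid, $P$ projective and $\operatorname{Hom}(P,N)=0$. The object is cluster tilting exactly when it has $n$ summands, and then $(N,P)$ is called *support tilting*. A rigid object is determined by its class, and the classes of its summands are linearly independent.

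**(F3)** [P, Prop. 2.2] If $x\to y\to z\to\Sigma x$ is a triangle and $Fy\to Fz$ is surjective, then $[y]=[x]+[z]$.

**(F4)** [GL] The left or right perpendicular category of a basic rigid $H$-module with $m$ summands is the module category of a hereditary algebra with $n-m$ simples. We also use the standard fact that dimension vectors of exceptional modules are positive real roots.

**(F5)** [BMRRT, AIR] Over a hereditary algebra, each summand of a support tilting pair can be exchanged in exactly one way. Any two support tilting pairs are connected by exchanges.

**(F6)** [IY, ZZ1] The category $\mathcal C_D=\mathcal Z_D/[D]$ is 2-Calabi–Yau with shift $\Sigma_D$. Triangles of $\mathcal C$ with three terms in $\mathcal Z_D$ induce triangles in $\mathcal C_D$. Its rigid objects, cluster tilting objects and pairs correspond to those of $\mathcal C$ that contain $D$ (in the core, for pairs). Approximation triangles descend, so mutations in $\mathcal C_D$ are mutations in $\mathcal C$.

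**(F7)** [ZZ2, §§3–4] Let $B$ be a cluster tilting object of $\mathcal C_I$. Pairs with core $I$ correspond to decompositions $B=B^+\oplus B^-$ with no nonzero morphisms between $B^+$ and $B^-$ in $\mathcal C_I$. The subcategories $\mathcal C^\pm=\operatorname{add}B^\pm*\Sigma_I\operatorname{add}B^\pm$ are triangulated, $\mathcal C_I=\mathcal C^+\oplus\mathcal C^-$, and $\mathcal X,\mathcal Y$ are the preimages of $\mathcal C^+,\mathcal C^-$.

**(F8)** [Bo] Every finite subgroup of $W$ is conjugate into a finite $W_L$. In a finite root system, every subspace spanned by roots is conjugate to one spanned by simple roots.

**(F9)** [De, BH] Let $s\notin L$, and suppose that the component $\Gamma$ of $L\cup\{s\}$ containing $s$ is Dynkin. Write $w_\Gamma$ for the longest element of $W_\Gamma$. Then $w_\Gamma w_{\Gamma\setminus s}$ maps $\Delta_L$ to a set of simple roots; call this an *elementary move*. Every $u\in W$ with $u\Delta_L=\Delta_{L'}$ is a composite of elementary moves leading from $L$ to $L'$.

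## 3. Proof of Theorem A

Let $D$ be rigid. Choose a triangle
$$T\to B'\to D'\to\Sigma T$$
in which $D'\to\Sigma T$ is a minimal right $\operatorname{add}D$-approximation. Let $B=B_1\oplus\dots\oplus B_m$ contain one copy of each indecomposable summand of $B'$ outside $\operatorname{add}D$. We call $D\oplus B$ the *Bongartz completion* of $D$. The following lemma is a form of Jasso's reduction [J].

**Lemma 1.**

(a) $D\oplus B$ is cluster tilting. Every morphism from $T$ to an object of $\mathcal Z_D$ factors through $B'$. Every morphism $D\oplus B\to\Sigma T$ factors through $D'$.

(b) The algebra $H_D=\operatorname{End}_{\mathcal C_D}(B)$ is hereditary, and $\operatorname{mod}H_D\simeq\mathcal W(D)$. This identifies its real Grothendieck group, with Euler form, with $V(D)$. The class of $z\in\mathcal Z_D$ in $(\mathcal C_D,B)$ is $\pi_D[z]$.

(c) If $D$ is a summand of a rigid object $I$, then $\mathcal W(I)$ agrees with $\mathcal W(I/D)$ computed in $(\mathcal C_D,B)$.

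*Proof.* (a) The approximation property gives $\operatorname{Ext}^1(D,B')=0$. A morphism $B'\to\Sigma B'$ therefore factors through $\Sigma T$. It then vanishes on $T$, so it factors through $D'$ and is zero. Thus $D\oplus B$ is rigid.

Apply (F3) to the triangle ending in each $\Sigma T_i$. This shows that the classes of the summands of $D\oplus B$ span $V$, so $D\oplus B$ is cluster tilting. The two factorisation statements follow from $\operatorname{Ext}^1(D',\mathcal Z_D)=0$ and $\operatorname{Ext}^1(D\oplus B,B')=0$.

(b), (c) Put $N=F(D\oplus B)$. By (a), no $B_j$ lies in $\operatorname{add}\Sigma T$, and $H_D=\operatorname{End}_H(N)/[FD]$. Also $Fz\in\operatorname{Fac}N$ for every $z\in\mathcal Z_D$. Hence $D\oplus B$ corresponds under (F2) to the Bongartz completion in the sense of $\tau$-tilting theory.

By the Auslander–Reiten formula, $\mathcal W(D)$ is the $\tau$-perpendicular category of the pair corresponding to $D$. By [J, Thm. 1.4] and [DIRRT, Thm. 4.12], it is an extension-closed exact abelian subcategory contained in $\operatorname{Fac}N$, and
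$$G=\operatorname{Hom}_H(N,-)\colon\mathcal W(D)\to\operatorname{mod}H_D$$
is an equivalence. So $H_D$ is hereditary and the Euler forms agree.

Write $F_D=\operatorname{Hom}_{\mathcal C_D}(B,-)$, and $[z]_D$ for classes in $\mathcal C_D$. We claim that, for $z\in\mathcal Z_D$ and $M\in\mathcal W(D)$,
$$\operatorname{Hom}(Fz,M)\cong\operatorname{Hom}(F_Dz,GM),\qquad \langle[z],\underline{\dim}M\rangle=\langle[z]_D,\underline{\dim}GM\rangle.\tag{1}$$
For $z\in\operatorname{add}(D\oplus B)$, this follows from Yoneda's lemma and $\operatorname{Ext}^1(N,\operatorname{Fac}N)=0$, and the isomorphism is natural in $z$.

For general $z$, take a triangle $R^1\to R^0\to z\to\Sigma R^1$ with $R^i\in\operatorname{add}(D\oplus B)$. By (a), the sequence $FR^1\to FR^0\to Fz\to0$ is exact. By (F6), so is the corresponding sequence for $F_D$. Left exactness of Hom and (F3) now give (1).

In particular $\langle[B_i],\beta_j\rangle=\delta_{ij}$. Since $\dim V(D)=m$, the $\beta_j$ form a basis of $V(D)$. The Euler form is nondegenerate on $V(D)$, so $\pi_D$ is defined, and (1) gives $[z]_D=\pi_D[z]$. Statement (c) also follows from (1). ∎

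Note that $\rho_j=\pi_D[B_j]$, and that $c_D$ restricts to the Coxeter transformation of $H_D$.

*Proof of Theorem A(1).* By Lemma 1 we may assume $D=0$. The class $[x]$ is, up to sign, the dimension vector of an indecomposable module, so it lies in exactly one cell. Injectivity follows from (F2).

The formula follows from (F1), once we know that $[x]=\underline{\dim}P_j$ forces $x\in\operatorname{add}T$. If $x\notin\operatorname{add}T$, then $[\Sigma x]=c[x]=-\underline{\dim}\nu P_j$ is negative. This gives $\Sigma x\in\operatorname{add}\Sigma T$, a contradiction.

*Proof of A(2).* Apply (F7) to the Bongartz completion $I\oplus B$. The classes of the objects of $\mathcal C^\pm$ span the same space as the $\rho_j$ of that colour, namely $U^\pm$. This proves (2), and also shows that
$$U^+=V(\mathcal Y),\qquad U^-=V(\mathcal X).\tag{2}$$

*Proof of A(3).* By Lemma 1 we may again assume $D=0$. Then $E$ is the part of $I$ in $\operatorname{add}T$.

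Let $I\oplus B$ be the Bongartz completion of $I$, and put $R=I\oplus\Sigma_IB^+\in\mathcal X$. Since $\pi_I[\Sigma_IB_j]=-\pi_I[B_j]$, we have $V(R)=V(\mathcal X)$. By Lemma 1(a), every $T_i\in\mathcal Z_I$ is a summand of $I\oplus B$. As $\operatorname{Ext}^1(\Sigma_IB_j,B_j)\neq0$, no $\Sigma_IB_j$ lies in $\operatorname{add}T$.

We claim that every indecomposable summand $x$ of $R$ satisfies
$$\langle[\Sigma x],c_Ev\rangle=\langle[x],v\rangle\qquad\text{for all }v\in V(E).\tag{3}$$
If $x\in\operatorname{add}E$, both sides vanish. Otherwise $x\notin\operatorname{add}T$, so $[\Sigma x]=c[x]=\underline{\dim}F\Sigma x$. This vector lies in $V(E)$, because $\operatorname{Hom}(E,\Sigma x)=0$. The defining identities of $c_E$ and $c$ give
$$\langle c[x],c_Ev\rangle=-\langle v,c[x]\rangle=\langle[x],v\rangle .$$

Both $V(R)$ and $V(\Sigma R)$ lie in $V(E)=V(\Sigma E)$. Hence (3) gives
$$c_EV(\mathcal X)=V(\Sigma R)\supseteq V(\Sigma\mathcal X).$$
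Likewise $c_EV(\mathcal Y)\supseteq V(\Sigma\mathcal Y)$. By (2), the dimensions on the left add up to $n-|I|$, and so do those on the right. Therefore $c_EU(p)=U(\Sigma p)$.

The element $c_E$ does not depend on the colouring, and $\Sigma$ is a bijection from pairs with core $I$ to pairs with core $\Sigma I$. So $c_E$ gives an inclusion-preserving bijection between sums of cells, and hence maps cells to cells. ∎

## 4. Proof of Theorem B

Part (1) follows from Theorem A(3).

For (3), the hypothesis and (F7) imply that $\mathcal C_I$ has finitely many indecomposables. So $Q_I$ is a union of Dynkin quivers, and $(\ ,\ )$ is positive definite on $V(I)$. The group generated by the $s_{\beta_j}$ acts as a finite group on $V(I)$ and trivially on its orthogonal complement. It is therefore finite, and (F8) shows that $p$ is parabolic.

For (2) and (4), we first move cores into $\operatorname{add}T$ and then connect the resulting pairs. Note that a sequence of mutations of a rigid object $D$ can also be applied to any rigid object, or core, having $D$ as a summand.

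### Moving the core into $\operatorname{add}T$

Let $D\oplus x$ be rigid with $x$ indecomposable, and let $D\oplus B$ be the Bongartz completion of $D$. Call $x$ *transjective over $D$* if $x=\Sigma_D^rB_j$ for some $r\in\mathbb Z$ and some $j$.

**Lemma 2.** If $V(D\oplus x)\subseteq wV_L$ and $V(D)\not\subseteq wV_L$, then $x$ is transjective over $D$.

*Proof.* Let $f(v)$ be the sum of the coordinates of $w^{-1}v$ outside $L$. The form $f$ vanishes on $wV_L$ and is nonzero on every real root outside $wV_L$. Since $w^{-1}$ makes only finitely many positive real roots negative, $f$ is negative on only finitely many positive real roots.

Some simple root $\beta_j$ of $\mathcal W(D)$ lies outside $wV_L$. So $f|_{V(D)}$ is nonzero, and its kernel is the hyperplane $V(D\oplus x)$. It is therefore a nonzero multiple of $\langle[x],-\rangle$.

Suppose that $x$ is not transjective over $D$. Then $M=F_Dx$ is a regular module on a non-Dynkin component of $Q_D$. We compute in $\operatorname{mod}H_D$. For each $r\ge0$, choose $i$ in the support of $\tau^{-r}M$ and $j$ in the support of $\tau^{r+1}M$. Then
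$$\langle M,\tau^r\nu P_i\rangle=\langle\tau^{-r}M,\nu P_i\rangle>0,\qquad \langle M,\tau^{-r}P_j\rangle=-\langle P_j,\tau^{r+1}M\rangle<0.$$
As $r$ varies, the modules $\tau^r\nu P_i$ and $\tau^{-r}P_j$ are pairwise non-isomorphic and exceptional. They give distinct positive real roots of $Q$. So $f$ takes each sign on infinitely many positive real roots, a contradiction. ∎

**Proposition 3.** Let $\mathcal O$ be a mutation class of rigid objects. Suppose that $x$ is transjective over $D$ whenever $D\oplus x\in\mathcal O$ with $x$ indecomposable. Then $\mathcal O$ contains a summand of $T$.

*Proof.* Let $\operatorname{ht}(I)$ be the sum of the vector space dimensions of the simple objects of $\mathcal W(I)$. Choose $I_0\in\mathcal O$ of minimal height, and put
$$\mathcal W=\mathcal W(I_0),\qquad \mathcal S=\{I\in\mathcal O:\mathcal W(I)=\mathcal W\}.$$

*Claim: if $D\oplus x\in\mathcal S$ with $x$ indecomposable, then $D\oplus x'\in\mathcal S$ for some $x'\not\cong x$.*

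By hypothesis, $D\oplus B_j\in\mathcal O$ for some $j$. The simple objects of $\mathcal W(D\oplus B_j)$ are those of $\mathcal W(D)$ with one omitted. Hence
$$\operatorname{ht}(D\oplus x)\le\operatorname{ht}(D\oplus B_j)<\operatorname{ht}(D).$$
It follows that some simple object of $\mathcal W(D)$, say the $i$-th, is not a composition factor of any simple object of $\mathcal W\subseteq\mathcal W(D)$. So $V(D\oplus x)$ is the hyperplane $\langle\rho_i,-\rangle=0$ of $V(D)$, and $\pi_D[x]$ is proportional to $\rho_i$.

Both vectors satisfy $\langle v,v\rangle=1$. Thus $\pi_D[x]=\pm\rho_i$, and $x$ is $B_i$ or $\Sigma_DB_i$. Let $x'$ be the other one. The objects $D\oplus B_i$ and $D\oplus\Sigma_DB_i$ differ by a mutation, and they have the same category $\mathcal W$ by Lemma 1(c). This proves the claim.

Now let
$$\mathcal A=\{N\in\operatorname{mod}H:\operatorname{Hom}(N,\mathcal W)=0=\operatorname{Ext}^1(N,\mathcal W)\}.$$
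This is the left perpendicular category of a projective generator of $\mathcal W$. By (F4), it is a hereditary module category with $|I_0|$ simples.

Write $I\in\mathcal S$ as $I'\oplus\Sigma T'$, as in (F2). Both $FI'$ and $FT'$ lie in $\mathcal A$, and $FT'$ is projective there. So $(FI',FT')$ is a support tilting pair of $\mathcal A$. This embeds $\mathcal S$ in the set of such pairs, and by the claim the image is closed under all exchanges.

By (F5), the image contains the support tilting pair with zero module part. The corresponding $I\in\mathcal S$ lies in $\operatorname{add}\Sigma T$. Then $\Sigma^{-1}I\in\mathcal O$ is a summand of $T$. ∎

### Standard pairs

The cells of $T^L$ are the spaces $V_\Gamma$, where $\Gamma$ runs through the components of $L$. So the pairs with core in $\operatorname{add}T$ correspond bijectively to the types $(V_J,V_K)$ listed in Theorem B(2). We call these pairs *standard*. Note that $W_{J\cup K}$ fixes $(V_J,V_K)$.

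We need a familiar observation.

$(\dagger)$ *If $wV_M\subseteq V_L$ and $u$ has minimal length in $W_LwW_M$, then $u\Delta_M\subseteq\Delta_L$.*

Indeed, minimality makes the roots in $u\Delta_M$ and $u^{-1}\Delta_L$ positive. For $i\in M$, write $u\alpha_i=\sum_{l\in L}k_l\alpha_l$ with $k_l\geq0$. Then $\alpha_i=\sum k_lu^{-1}\alpha_l$, which forces $u^{-1}\alpha_l=\alpha_i$ whenever $k_l>0$.

**Proposition 4.** Standard pairs with $W$-conjugate types are mutation equivalent.

*Proof.* By $(\dagger)$, we may choose the conjugating element to send $\Delta_L$ to $\Delta_{L'}$, where $T^L$ and $T^{L'}$ are the cores. By (F9), it suffices to realise one elementary move $w_\Gamma w_{\Gamma\setminus s}$ on a pair $p$ with core $T^L$. After reducing by $T^{L\cup\{s\}}$, we may assume $Q_0=L\cup\{s\}$. The core is then $T_s$, and $\Gamma$ is a Dynkin component of $Q$.

There are $a\ge0$ and $t\in\Gamma$ with $\tau^{-a}P_s=\nu P_t$. By (F1), $\Sigma^{-a-2}T_s=T_t$. So $p'=\Sigma^{-a-2}p$ is standard.

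Follow the $a+2$ shifts from $p'$ to $p$, using Theorem A(3). In the first step $E$ is the whole core, so $c_E$ preserves each cell. In the other steps $E=0$. Hence
$$U(p)=c^{a+1}U(p'),\qquad \underline{\dim}P_s=-c^{a+1}\underline{\dim}P_t .$$
Let $u$ be the $W_\Gamma$-component of $c^{-a-1}$. The other components lie in $W_L$ and fix $U(p)$, so $U(p')=uU(p)$.

Let $\omega_i=\langle\underline{\dim}P_i,-\rangle$. These are the coordinate functions, that is, the fundamental weights. Since $u$ preserves the Euler form, $\omega_t\circ u=-\omega_s$. Define $t^*$ by $w_\Gamma\alpha_t=-\alpha_{t^*}$. Then $\omega_{t^*}\circ w_\Gamma u=\omega_s$.

Distinct fundamental weights are not conjugate, and the stabiliser of $\omega_s$ in $W_\Gamma$ is $W_{\Gamma\setminus s}$. So $u\in w_\Gamma W_{\Gamma\setminus s}$. As $W_{\Gamma\setminus s}$ fixes $U(p)$, we obtain $U(p')=w_\Gamma w_{\Gamma\setminus s}U(p)$, as required. ∎

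*Proof of Theorem B(4).* Necessity follows from B(1). For sufficiency, use induction on $|I|$. Let $\mathcal O$ be the mutation class of $I$. By B(1), every member of $\mathcal O$ satisfies the hypothesis.

Suppose that some $D\oplus x\in\mathcal O$, with $x$ indecomposable, has $V(D)$ inside a conjugate of $V_L$. By induction, a sequence of mutations takes $D$ to an object with summand $T^L$. Apply the same sequence to $D\oplus x$.

Otherwise, Lemma 2 and Proposition 3 give $T^M\in\mathcal O$ for some $M$. By $(\dagger)$, $V_M$ is conjugate to $V_{M'}$ for some $M'\subseteq L$. Proposition 4 gives $T^{M'}\in\mathcal O$, and $T^L$ is a summand of $T^{M'}$. ∎

*Proof of B(2).* If $V(I)=wV_L$, then $|I|=|T^L|$. So by B(4), every parabolic pair is equivalent to a standard pair. Now apply B(1) and Proposition 4. ∎

**Type $A$.** For $A_{q-1}$, a type is a set partition of $\{1,\dots,q\}$ whose non-singleton blocks are coloured, and $W=S_q$. So mutation classes correspond to coloured partitions of $q$. A cell of dimension $d$ gives a part $d+1$, and there are $|I|+1$ parts in all.

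## 5. Proof of Theorem C

We use the standard structure of regular modules over a Euclidean quiver [Ri1].

* There are no nonzero Hom or Ext groups between different tubes.
* The quasi-simples of $\mathcal T_t$ give a basis of $V_t$ with sum $\delta$, and $c$ permutes this basis cyclically. For $t\ne t'$ we have $V_t\cap V_{t'}=\mathbb R\delta$.
* An indecomposable $x$ is a regular module exactly when $\langle[x],\delta\rangle=0$.
* In this section the *support* of a regular module is its set of quasi-simple factors. Exceptional modules in a tube have proper cyclic intervals as supports. Two of them have no extensions in either direction exactly when their supports are nested, or are disjoint and non-adjacent.

If $\delta\notin V(I)$, then $(\ ,\ )$ is positive definite on $V(I)$. So $Q_I$ is a union of Dynkin quivers, and $p$ is parabolic by B(3).

If $\delta\in V(I)$, all summands of $I$ are regular. A quasi-simple module in a tube of rank one then lies in $\mathcal W(I)$, so exactly one cell contains $\delta$. Since $W$ fixes $\delta$, regularity and $\varepsilon$ are mutation invariants.

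**Step 1: invariance.** Let $D=\bigoplus D_t$ be rigid, with $D_t\in\operatorname{add}\mathcal T_t$. Orthogonality of the tubes gives $\pi_D=\pi_{D_t}$ on $V_t$, so $\pi_DV_t\subseteq V_t$. For $u,v\in V(D)$ we have
$$\langle\pi_Dc^{-1}v,u\rangle=-\langle u,v\rangle=\langle c_D^{-1}v,u\rangle.$$
Hence
$$c_D^{-1}=\pi_Dc^{-1}\quad\text{on }V(D),\tag{4}$$
and $c_D$ preserves $V(D)\cap V_t$. Apply this to the object $E$ of Theorem A(3). It shows that mutation preserves the dimensions and colours of the cells contained in $V_t$.

Let $D\oplus x$ be rigid with $x\in\mathcal T_t$. Then $\Sigma_Dx$ is regular, say in $\mathcal T_{t'}$. By Theorem A(1), the real root $\pi_D[\Sigma_Dx]$ lies in $V_t\cap V_{t'}$, so $t'=t$. Thus all the data defining $\lambda_t$ are invariant.

We also record:

$(*)$ *If $x$, $\tau x$ and $\Sigma_Dx$ all lie in $\mathcal W(D)$, then $\Sigma_Dx=\tau x$.*

Indeed, (4) gives $c_D[x]=[\tau x]$. This vector is positive, while each $c_D\rho_j$ is negative. So the second case of Theorem A(1) applies, and $[\Sigma_Dx]=[\tau x]$. In particular, mutation at the part of the core outside $\mathcal T_t$ applies $\tau$ to the part inside $\mathcal T_t$.

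**Step 2: a normal form.** Call a regular rigid object *normal* if, in each tube that it meets, it has a summand $m_t$ whose support contains the supports of the other summands in that tube. We show by induction on $|I|$ that every regular $I$ is equivalent to a normal object.

Write $I=D\oplus x$ with $x\in\mathcal T_t$. By induction we may assume that $D$ is normal. If $D_t=0$, we are done. Otherwise let $m_t$ be the maximal summand of $D_t$, and put $x_j=\Sigma_D^jx\in\mathcal T_t$. If the support of some $x_j$ meets that of $m_t$, the two supports are nested, and $D\oplus x_j$ is normal.

Suppose instead that each $x_j$ has support disjoint from, and hence non-adjacent to, that of $m_t$. Then the supports of $x_j$ and $\tau x_j$ avoid those of $D_t$ and $\tau D_t$. So $x_j,\tau x_j\in\mathcal W(D)$ for all $j$, and $(*)$ gives $x_j=\tau^jx$. But the supports of the $\tau^jx$ cover all quasi-simples of the tube, a contradiction.

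**Step 3: the cells of the maximal summands.** Let $m=\bigoplus m_t$, where $m_t\in\mathcal T_t$ has quasi-length $q_t<r_t$. We allow $m_t=0$, with $q_t=0$. We claim that the cells of $m$ are the cell containing $\delta$ and, for each $q_t\ge2$, one cell $Z_t\subseteq V_t$ of type $A_{q_t-1}$.

A block of $\mathcal W(m)$ not containing $\delta$ is orthogonal to $\delta$. So it consists of regular modules, and by connectedness it lies in one tube. If $m$ has no summand in a tube, the quasi-simples of that tube lie in $\mathcal W(m)$ and sum to $\delta$. They therefore belong to the $\delta$-block, and that tube contains no other block.

Now fix $t$ with $q=q_t\ge1$, and put $r=r_t$. Number the quasi-simples $S_i$, $i\in\mathbb Z/r$, so that $\tau S_i=S_{i-1}$ and $m_t$ has factors $S_1,\dots,S_q$ from socle to top.

The category $\mathcal W(m)$ contains $S_{q+1},\dots,S_{r-1}$ and the indecomposable with factors $S_0,\dots,S_q$. These $r-q$ independent dimension vectors sum to $\delta$, so they lie in the $\delta$-cell. Since $\dim(V(m)\cap V_t)=r-1$, the other cells in $V_t$ have total dimension at most $q-1$.

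The $q-1$ nonzero proper regular submodules of $m_t$ lie in $\mathcal W(m)$. They are projective there, because $H$ is hereditary and $\operatorname{Ext}^1(m_t,\mathcal W(m))=0$. They pair to zero with $\delta$. But $\delta$ is a positive radical vector, so it is sincere in its connected block. Hence these projectives lie outside the $\delta$-block.

They are linked by inclusions, so they lie in a single block. By the dimension bound, they are all its indecomposable projectives. Their endomorphism algebra is of type $A_{q-1}$. This proves the claim, with $Z_t$ spanned by the classes of $S_1,\dots,S_{q-1}$.

**Step 4: classification.** Let $m\oplus x$ be rigid, with $x$ indecomposable. If $x\in\mathcal T_t$ has support inside that of $m_t$, then $[x]\in Z_t+\mathbb R[m_t]$, so $\pi_m[x]\in Z_t$. Conversely, if $\pi_m[x]\in Z_t$, then $x$ is regular, and it lies in $\mathcal T_t$ by the argument of Step 1. Hence $[x]\in Z_t+\mathbb R[m_t]$, and its support lies inside that of $m_t$.

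By (F6) and (F7), a pair with normal core and maximal summands $m$ therefore amounts to a sign $\varepsilon$ together with an arbitrary pair in each type $A$ factor of $\mathcal C_m$. These factors can be mutated independently. By the type $A$ classification, the mutation class in the $t$-th factor is a coloured partition of $q_t$, and this partition is exactly $\lambda_t$. For $q_t=1$ we have $\lambda_t=(1)$, and for $q_t=0$ it is empty.

So $\lambda_t$ is well defined, $|\lambda_t|=q_t<r_t$, and all tuples occur. Two pairs with normal cores and equal invariants have the same $q_t$. By the last sentence of Step 1, we can mutate them to have the same $m$. They are then equivalent inside $\mathcal C_m$. Finally, there are $b(r_t-1)$ coloured partitions of size less than $r_t$. ∎

**Remark.** The word "parabolic" cannot be removed from Theorem B(2). In type $\widetilde A_{2,2}$, take quasi-simples $x,x'$ from the two tubes of rank 2. Each of $V(x)$ and $V(x')$ is a single cell containing $\delta$. Modulo $\delta$, each is spanned by a subsystem $A_2\subset A_3$. So the two spaces are $W$-conjugate, but $x$ and $x'$ are inequivalent by Theorem C.

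## 6. Proof of Theorem D

**(1)** Finiteness in Dynkin and Euclidean type follows from Theorems B and C. If $n=2$, each $V(I)$ is $0$, $V$, or the line through a real root. So every pair is parabolic, and Theorem B applies.

Let $Q$ be wild with $n\ge3$. There is a regular exceptional module $x$ [Ri2]. By Lemma 2 with $D=0$, the space $V(x)$ is not conjugate to any $V_L$. By B(3), $\mathcal W(x)$ is representation-infinite, so it contains infinitely many exceptional modules.

For nonzero regular modules $M,N$, the module $\tau^rM$ is sincere for $|r|\gg0$, and $\operatorname{Hom}(M,\tau^rN)\ne0$ for $r\gg0$; see [Ke]. Together with the Auslander–Reiten formula, the first fact shows that each preprojective or preinjective $\tau$-orbit meets $\mathcal W(x)$ in a finite set. The second shows the same for regular orbits.

So there are infinitely many $\tau$-orbits of exceptional modules, and hence infinitely many $\Sigma$-orbits of indecomposable rigid objects. These orbits are exactly the mutation classes of cores with one summand.

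**(2)** Put $\chi_I=\operatorname{Ind}_{W(I)}^W1$ and $\Psi_z(w)=z^{\dim\operatorname{Fix}w}$. Let $N(I)$ be the normaliser of $W(I)$. We use the following known facts. The first three are stated in [DJ, §3].

* (Orlik–Solomon) Let $W(I)$ run through the conjugacy classes of parabolic subgroups. The characters $\chi_I$ are linearly independent, and
$$\Psi_z=\sum\frac{\prod_i(z-a_i)}{[N(I):W(I)]}\,\chi_I .$$
* (Solomon) $\operatorname{sgn}\cdot\operatorname{Ind}_{W_L}^W1=\sum_{M\subseteq L}(-1)^{|M|}\operatorname{Ind}_{W_M}^W1$.
* The permutation characters induced from the parabolic subgroups of all noncrossing partitions sum to $\Psi_{h+1}$.
* [IT, Y] For cluster tilting $R$, let $R_0$ be the basic part of the source of the minimal right $\operatorname{add}R$-approximation of $\Sigma T$. Then $R\mapsto\mathcal W(R_0)$ is a bijection onto the wide subcategories, and $R\mapsto c_{R_0}$ is a bijection onto the noncrossing partitions.

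Thus $\sum_R\chi_{R_0}=\Psi_{h+1}$.

A rigid object $I$ has Bongartz completion $R$ exactly when $\operatorname{add}R_0\subseteq\operatorname{add}I\subseteq\operatorname{add}R$. Indeed, under these inclusions the minimal approximations of $\Sigma T$ by $\operatorname{add}I$ and by $\operatorname{add}R$ coincide. The converse is the last statement of Lemma 1(a).

As $I$ runs through these objects, the simple roots of $\mathcal W(I)$ run once through all subsets of those of $\mathcal W(R_0)$. Multiplying $\sum_R\chi_{R_0}=\Psi_{h+1}$ by $\operatorname{sgn}$ therefore gives
$$\sum_I(-1)^{|I|}\chi_I=\Psi_{-h-1},$$
where the sum is over all rigid objects. Comparing coefficients, the number of cores $I'$ with $V(I')$ conjugate to $V(I)$ is
$$\frac{\prod_i(h+1+a_i)}{[N(I):W(I)]}.$$
The cells of $I'$ are the spans of the irreducible components of the root subsystem in $V(I')$. So exactly $[N(I):N_p]$ of its colourings have type conjugate to $U(p)$. Theorem B now gives the formula.

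**(3)** Type $A$ was treated in Section 4. In type $D_n$ the roots are $\pm e_i\pm e_j$. Up to signed permutations, a parabolic subsystem is $D_l\times\prod A_{\lambda_i-1}$ on disjoint blocks of coordinates, where $l\neq1$ and $\lambda$ is a partition of $n-l$.

A coloured subsystem is thus given, up to signed permutations, by $l$, a coloured partition $\lambda$, and a colouring of $D_l$. There is one colouring for $l=0$, three for $D_2=A_1\times A_1$, and two for $l\ge3$. The number of these orbits is
$$\bigl(b(n)-b(n-1)\bigr)+3\bigl(b(n-2)-b(n-3)\bigr)+2b(n-3).$$

An orbit splits into two $W$-orbits exactly when its stabiliser has no element with an odd number of sign changes. Such an element exists if $\lambda$ has an odd part: negate that block. It also exists if $l\ge2$ and $D_l$ has a single colour: negate one of its coordinates.

In the remaining cases all parts of $\lambda$ are even, and either $l=0$, or $l=2$ with two colours. A stabilising element then has constant sign on each block of $\lambda$, and for $l=2$ it acts on the other two coordinates through $W(D_2)$. So these orbits split. There are $b(n/2)+b(n/2-1)$ of them for even $n$, and none for odd $n$. ∎

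## References

[AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).

[BH] B. Brink, R. Howlett, *Normalizers of parabolic subgroups in Coxeter groups*, Invent. Math. 136 (1999).

[BMRRT] A. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, *Tilting theory and cluster combinatorics*, Adv. Math. 204 (2006).

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapters IV–VI.

[De] V. Deodhar, *On the root system of a Coxeter group*, Comm. Algebra 10 (1982).

[DIRRT] L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, *Lattice theory of torsion classes: beyond τ-tilting theory*, Trans. Amer. Math. Soc. Ser. B 10 (2023).

[DJ] T. Douvropoulos, M. Josuat-Vergès, *The generalized cluster complex: refined enumeration of faces and related parking spaces*, SIGMA 19 (2023), 069.

[DK] R. Dehy, B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, IMRN (2008).

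[G] S. Gratz, *Mutation of torsion pairs in cluster categories of Dynkin type D*, arXiv:1311.4804.

[GL] W. Geigle, H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).

[HJR] T. Holm, P. Jørgensen, M. Rubey, *Ptolemy diagrams and torsion pairs in the cluster category of Dynkin type $A_n$*, arXiv:1010.1184; *Ptolemy diagrams and torsion pairs in the cluster categories of Dynkin type D*, arXiv:1303.1684.

[HZZ] P. He, Y. Zhou, B. Zhu, *Mutation graph of support τ-tilting modules over a skew-gentle algebra*, arXiv:2212.10880.

[IgT] K. Igusa, G. Todorov, *Signed exceptional sequences and the cluster morphism category*, arXiv:1706.02041.

[IT] C. Ingalls, H. Thomas, *Noncrossing partitions and representations of quivers*, Compos. Math. 145 (2009).

[IY] O. Iyama, Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008).

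[J] G. Jasso, *Reduction of τ-tilting modules and torsion pairs*, IMRN (2015), arXiv:1302.2709.

[Ke] O. Kerner, *Representations of wild quivers*, CMS Conf. Proc. 19 (1996).

[KR] B. Keller, I. Reiten, *Cluster-tilted algebras are Gorenstein and stably Calabi–Yau*, Adv. Math. 211 (2007).

[P] Y. Palu, *Cluster characters for 2-Calabi–Yau triangulated categories*, Ann. Inst. Fourier 58 (2008).

[Ri1] C. M. Ringel, *Tame algebras and integral quadratic forms*, Lecture Notes in Math. 1099.

[Ri2] C. M. Ringel, *The regular components of the Auslander–Reiten quiver of a tilted algebra*, Chinese Ann. Math. Ser. B 9 (1988).

[Rp] V. Ripoll, *Orbites d'Hurwitz des factorisations primitives d'un élément de Coxeter*, arXiv:0903.3604.

[Y] T. Yurikusa, *Wide subcategories are semistable*, Doc. Math. 23 (2018), arXiv:1705.07636.

[ZZ1] Y. Zhou, B. Zhu, *Mutation of torsion pairs in triangulated categories and its geometric realization*, Algebr. Represent. Theory 21 (2018), arXiv:1105.3521.

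[ZZ2] Y. Zhou, B. Zhu, *T-structures and torsion pairs in a 2-Calabi–Yau triangulated category*, J. London Math. Soc. 89 (2014), arXiv:1210.6424.

[ZZZ] J. Zhang, Y. Zhou, B. Zhu, *Cotorsion pairs in the cluster category of a marked surface*, arXiv:1205.1504.
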